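\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dO}{\partial\Omega}

\begin{document}
\title{An Elementary Proof of Two-Sided Bounds on Stationary Solutions to the
Boltzmann Equation with Spatial Smearing and Diffusive Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
{\bf Abstract} L\"obus has shown that every stationary probability density of
the Boltzmann equation with spatial smearing, diffusive boundary conditions, and
Lions' collision kernel, on bounded physical and velocity spaces, lies a.e.\
between two positive constants. We give a short elementary proof. The upper bound
comes from two applications of one truncation lemma, the lower bound from a
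connectedness argument. The collision term need not be small, and the kernel need
not be smooth.
\end{quote}
}

\section{Introduction}

Pointwise bounds on solutions to the Boltzmann equation go back to Carleman
\cite{Ca57}. For the spatially homogeneous equation, $L^\infty$ bounds are proved
in \cite{Ar83} and $L^p$ bounds in \cite{Gu88} and \cite{MV04}. Lower bounds on
continuous solutions in a vessel are obtained in \cite{Br14} and \cite{Su25}.

We are concerned with the model of Caprino, Pulvirenti, and Wagner \cite{CPW98},
in which collisions are smeared in space and the walls re-emit particles
diffusively. For a small collision term it has a unique stationary probability
density. L\"obus \cite[Theorem 4.4]{Lo17} proved that, for bounded velocities and
Lions' kernel, any stationary probability density $g$ satisfies
$g,1/g\in L^\infty$. His proof iterates the regularity theorem of P.-L.\ Lions
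\cite{Li94} along a scale of Sobolev spaces. A second iteration runs through the
spaces $L^q$, and a theorem on harmonic measure is used to reach $L^\infty$. We
know of no other proof. The later paper \cite{Lo20} deals with other domains and
boundary conditions.

\medskip
Our aim is to prove this theorem without Lions' regularity result, without
potential theory, and without either iteration. We keep the intermediate goals of
\cite{Lo17} and reach them differently. The main tool is Lemma \ref{trunc}: an
integrable function $f$ with $f\le a+Kf$ is bounded if the positive operator $K$
is small on both $L^1$ and $L^\infty$.

The first step, in Section 3, bounds the gain term by the local mass
$\rho=\int g\,dv$. The velocity marginal $G=\int g\,dx$ satisfies a quadratic
inequality. Cutting one of the two factors at a large height turns it into an
inequality of the above form.

The second step, in Section 4, concerns $\rho$ and the boundary flux $J$. We
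eliminate $J$ and obtain a single weakly singular inequality for $\rho$, to which
the same lemma applies. For the lower bound we show that the support of $J$ is
open and closed, and we pass between components of $\dO$ by an inscribed ball.
Theorem \ref{main} follows at once.

\medskip
Several ingredients are known, although we prove what we use. Splitting a
coefficient into a bounded and a small part is the device of Brezis and Kato
\cite{BK79}, and Lemma \ref{trunc} is a simple form of regularity lifting by
contractions, cf.\ \cite{CL10}. Lemma \ref{gain} rests on Carleman's coordinates
\cite{Ca57} and is an endpoint case of the convolution inequalities in
\cite{Gu88} and \cite[Theorem 2.1]{MV04}. Resolvent formulas such as
(\ref{res}) are standard, cf.\ \cite{LM21}. The kernel $k$ of Section 4 is that of
the Knudsen random walk; for this walk and related ones, lower bounds on the
invariant density are proved in \cite{CPSV09}. From \cite{Lo17} we take the
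integration along characteristics, the derivation of $J\in L^1$ from the total
mass, the boundedness of $k$, and the idea of propagating information on $J$
between boundary points that see each other.

\section{The Smeared Equation and its Boundary Conditions}

Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a bounded open set with $C^2$
boundary and outer normal $n$. Fix $\lambda>0$ and
$V:=\{v\in\R^d:v_{min}<|v|<v_{max}\}$, where $0<v_{min}<v_{max}<\infty$. We write
$\circ$ for the inner product, $\chi$ for indicator functions, and $dr$, $de$ for
surface measure on $\dO$ and on $S^{d-1}$. Functions on $V$ are extended by zero.
The constants $c,C\in(0,\infty)$ may change from line to line. They may depend on
the data and on the solution, but not on the variables or on the truncation
parameters $N$ and $\varepsilon$ below.

For $x\in\overline\Omega$ and $v\ne0$ put
\[
\tau\equiv\tau(x,v):=\inf\{s>0:x-sv\notin\Omega\},\qquad
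x^-\equiv x^-(x,v):=x-\tau v .
\]
For $v\in V$ we have $\tau\le T:={\rm diam}(\Omega)/v_{min}$. Let
$\Gamma_+:=\{(r,v)\in\dO\times V:v\circ n(r)>0\}$.

A {\it stationary solution} is a probability density $g$ on $\Omega\times V$ such
that
\begin{equation}\label{stat}
g=S(t)g+\lambda\int_0^tS(s)Q(g,g)\,ds\quad\text{in }L^1(\Omega\times V),\quad t\ge0 .
\end{equation}
The terms are as follows. Our assumptions are implied by those of \cite{Lo17}.

\begin{itemize}
\item[(i)] The {\it wall profile} $M(r,v)$, defined for $v\circ n(r)\le0$, is a
Borel function with $c\le M\le C$ and
$\int_{\{v\circ n(r)\le0\}}|v\circ n(r)|M(r,v)\,dv=1$.

\item[(ii)] The {\it Knudsen semigroup} $S(t)$ is the positive contraction
semigroup on $L^1(\Omega\times V)$ of free transport with diffusive reflection.
As usual, this is understood along characteristics. For an integrable Borel
function $f\ge0$ we have $S(t)f=u(\cdot,\cdot,t)$, where on
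$(\Omega\times V)\cup\Gamma_+$
\begin{equation}\label{knudsen}
u(x,v,t)=\begin{cases}f(x-tv,v),&0<t<\tau,\\
M(x^-,v)\,j(x^-,t-\tau),&t>\tau,\end{cases}
\end{equation}
and the Borel function $j\ge0$ is the outgoing flux:
$j(r,t)=\int_V(v\circ n(r))_+u(r,v,t)\,dv$ for a.e.\ $(r,t)$.

\item[(iii)] With $v^*:=v-(e\circ(v-v_1))e$, $v_1^*:=v_1+(e\circ(v-v_1))e$, and
$S^{d-1}_+:=\{e\in S^{d-1}:e\circ(v-v_1)>0\}$, the {\it collision operator} is
\begin{align*}
Q(g,g)(x,v):=\int_\Omega\int_V\int_{S^{d-1}_+}&B(v,v_1,e)\,h_\gamma(x,y)\,
\chi_{V\times V}(v^*,v_1^*)\\
&\times\big(g(x,v^*)g(y,v_1^*)-g(x,v)g(y,v_1)\big)\,de\,dv_1\,dy .
\end{align*}

\item[(iv)] The {\it collision kernel} $B$ and the {\it smearing function}
$h_\gamma$ are non-negative bounded Borel functions. The factor that normalizes
$de$ in \cite{Lo17} is absorbed in $B$.
\end{itemize}

\begin{remark}
For $f,F\ge0$ on $V$ define
\[
\Lambda(f,F)(v):=\int_V\int_{S^{d-1}_+}B(v,v_1,e)f(v^*)F(v_1^*)\,de\,dv_1,\qquad v\in V.
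\]
For fixed $e$, the map $(v,v_1)\mapsto(v^*,v_1^*)$ exchanges the $e$-components
of $v$ and $v_1$, so it preserves Lebesgue measure. Hence
\begin{equation}\label{L1}
\|\Lambda(f,F)\|_1\le C\|f\|_1\|F\|_1 .
\end{equation}
In particular, $Q(g,g)\in L^1(\Omega\times V)$ for every probability density $g$.
\end{remark}

\begin{remark}
For $v\in V$ and Borel $\varphi\ge0$, decomposing $\Omega$ into chords parallel
to $v$ gives
\begin{equation}\label{chord}
\int_\Omega\varphi(x)\,dx=\int_{\dO}(v\circ n(r))_+\int_0^{\tau(r,v)}\varphi(r-sv)\,ds\,dr .
\end{equation}
Indeed, $(r,s)\mapsto r-sv$ is injective on
$\{v\circ n(r)>0,\ 0<s<\tau(r,v)\}$ and has Jacobian $|v\circ n(r)|$. The points of
$\Omega$ that it misses are critical values, and these form a null set.
\end{remark}

\section{Analysis of the Gain Term}

From now on we assume that there is $\delta>0$ such that
\begin{equation}\label{cut}
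B(v,v_1,e)=0\quad\text{unless}\quad|v-v^*|\ge\delta\ \text{ and }\ |v-v_1^*|\ge\delta .
\end{equation}
Lions' kernels, which are the ones considered in \cite{Lo17}, have the form
$B={\bf B}(|v-v_1|,\theta)$ with ${\bf B}\in C_c^\infty((0,\infty)\times(0,\pi/2))$,
where $\theta$ is the angle between $e$ and $v-v_1$. They satisfy (\ref{cut})
because $|v-v^*|=|v-v_1|\cos\theta$ and $|v-v_1^*|=|v-v_1|\sin\theta$.

Fix a Borel version of a stationary solution $g$ and put
\[
\rho(x):=\int_Vg(x,v)\,dv,\qquad G(v):=\int_\Omega g(x,v)\,dx .
\]
Both functions have integral one. Separating gain and loss in (iii), we write
$\lambda Q(g,g)=q-\nu g$. By (iv), everywhere on $\Omega\times V$,
\begin{equation}\label{qnu}
0\le\nu\le C,\qquad 0\le q(x,v)\le C\Lambda(g(x,\cdot),G)(v).
\end{equation}
The first lemma contains all that we need from equation (\ref{stat}).

\begin{lemma}\label{char}
The function $g$ can be extended to $\Gamma_+$ so that its flux
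\begin{equation}\label{flux}
J(r)=\int_V(v\circ n(r))_+\,g(r,v)\,dv
\end{equation}
is not a.e.\ zero and, both a.e.\ on $\Omega\times V$ and a.e.\ on $\Gamma_+$,
\begin{equation}\label{two}
cJ(x^-)\le g(x,v)\le CJ(x^-)+\int_0^{\tau}q(x-sv,v)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa:=1+\sup\nu$ and $f:=(\kappa-\nu)g+q\ge g$. Multiplying (\ref{stat})
by $\kappa e^{-\kappa t}$ and integrating over $t>0$ gives
$g=\int_0^\infty e^{-\kappa t}S(t)f\,dt$. Take $u$ and $j$ as in (ii), and set
$\bar g:=\int_0^\infty e^{-\kappa t}u\,dt$ and
$J:=\int_0^\infty e^{-\kappa t}j\,dt$. Then $\bar g=g$ a.e.\ on $\Omega\times V$.
Defining $g:=\bar g$ on $\Gamma_+$, we get (\ref{flux}) for a.e.\ $r$. By
(\ref{knudsen}),
\begin{equation}\label{res}
\bar g(x,v)=e^{-\kappa\tau}M(x^-,v)J(x^-)+\int_0^\tau e^{-\kappa s}f(x-sv,v)\,ds .
\end{equation}
The first term yields the lower bound in (\ref{two}). The second term, together
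with (\ref{flux}) and (\ref{chord}), yields
$\int_{\dO}J\,dr\ge e^{-\kappa T}\|f\|_1>0$.

By (\ref{chord}), for a.e.\ $(r,v)\in\Gamma_+$ the function $f$ is integrable on
the chord from $r^-$ to $r$, and $\bar g=g$ a.e.\ on this chord. Then (\ref{res})
shows that $t\mapsto\bar g(r^-+tv,v)$, $0<t\le\tau(r,v)$, is absolutely continuous
with initial value $M(r^-,v)J(r^-)$ and derivative $f-\kappa g\le q$. So $\bar g$
obeys the upper bound at every point of the chord, including $r$. By (\ref{chord})
again, these chords cover almost all of $\Omega\times V$.
\end{proof}

\begin{lemma}\label{trunc}
Let $X$ be a finite measure space and $K$ a positive linear operator on $L^1(X)$
with $K1\le\frac12$ and $\|K\|_{L^1\to L^1}\le\frac12$. If $f\in L^1(X)$ satisfies
$f\le a+Kf$ for a constant $a\ge0$, then $f\le2a$ a.e.
\end{lemma}

\begin{proof}
Let $w:=(f-2a)_+$. From $f\le2a+w$ we get $f-2a\le-a+2aK1+Kw\le Kw$. Thus
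$w\le Kw$, so $\|w\|_1\le\frac12\|w\|_1$ and $w=0$.
\end{proof}

\begin{lemma}\label{gain}
For Borel $f,F\ge0$ on $V$ and every $v\in V$,
\[
\Lambda(f,F)(v)\le C\|f\|_1\|F\|_\infty,\qquad
\Lambda(f,F)(v)\le C\|f\|_\infty\|F\|_1 .
\]
\end{lemma}

\begin{proof}
For fixed $e$ write $v-v_1=se+te'$, where $t\ge0$ and $e'$ is a unit vector
orthogonal to $e$. Then $v^*=v-se$, $v_1^*=v-te'$, and
$dv_1=t^{d-2}\,ds\,dt\,de'$. The condition $e\in S^{d-1}_+$ means $s>0$, so by
(\ref{cut}) only $s,t\in[\delta,R]$ contribute, where $R:=2v_{max}$. Therefore
\[
\Lambda(f,F)(v)\le C\int\int_\delta^R\int_\delta^R f(v-se)F(v-te')\,ds\,dt\,d\mu(e,e'),
\]
where $\mu$ is the $O(d)$-invariant probability measure on orthonormal pairs.
Under $\mu$, both $e$ and $e'$ are uniformly distributed on $S^{d-1}$. Bound one
factor by its $L^\infty$ norm. For the other factor $\varphi$ use polar
coordinates:
$\int_{S^{d-1}}\int_\delta^R\varphi(v-se)\,ds\,de\le\delta^{1-d}\|\varphi\|_1$.
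\end{proof}

\begin{lemma}\label{qrho}
We have $J\in L^1(\dO)$, $G\in L^\infty(V)$, and $q(x,v)\le C\rho(x)$ for all
$(x,v)\in\Omega\times V$.
\end{lemma}

\begin{proof}
{\it Step 1 } Put $\ell(r,v):=(v\circ n(r))_+\,\tau(r,v)$. Formula (\ref{chord}),
with $-v$ in place of $v$, gives
\begin{equation}\label{pull}
\int_\Omega J(x^-(x,v))\,dx=\int_{\dO}\ell(r,-v)J(r)\,dr .
\end{equation}
Since $\dO$ is compact and $C^2$, there is $b>0$ such that for every $r\in\dO$
the open ball with center $r-bn(r)$ and radius $b$ lies in $\Omega$. Comparing
with the chords of this ball, we find
\[
2b\,(v\circ n(r))_+^2/|v|^2\le\ell(r,v)\le{\rm diam}(\Omega).
\]
In particular $\int_V\ell(r,-v)\,dv\ge c$. Integrating the lower bound in
(\ref{two}) over $\Omega\times V$ now gives $1\ge c\|J\|_1$.

\medskip\noindent
{\it Step 2 } Integrate the upper bound in (\ref{two}) over $x$. By (\ref{pull}),
Step 1, $\tau\le T$, and (\ref{qnu}), for a.e.\ $v$,
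\[
G(v)\le C+T\int_\Omega q(x,v)\,dx\le C+C\Lambda(G,G)(v).
\]
For $N\ge1$ let $F_N:=(G-N)_+$. In the second argument of $\Lambda$ use
$G\le N\chi_V+F_N$. Lemma \ref{gain} gives $\Lambda(G,N\chi_V)\le CN$, so
\[
G\le CN+KG,\qquad Kf:=C\Lambda(f,F_N).
\]
By (\ref{L1}) and Lemma \ref{gain}, both $\|K\|_{L^1\to L^1}$ and $K1$ are at most
$C\|F_N\|_1$, which tends to zero as $N\to\infty$. For large $N$, Lemma
\ref{trunc} shows that $G\in L^\infty(V)$. Finally, (\ref{qnu}) and Lemma
\ref{gain} give $q(x,v)\le C\|G\|_\infty\,\rho(x)$.
\end{proof}

\section{Bounds from Above and Below}

For distinct $x,y\in\overline\Omega$ write $x\leftrightarrow y$ if the open
segment between them lies in $\Omega$. For $x\in\overline\Omega$ and $r,r'\in\dO$
define the non-negative kernels
\[
p(x,r):=\frac{n(r)\circ(r-x)}{|r-x|^d}\,\chi_{\{x\leftrightarrow r\}},\qquad
k(r,r'):=|r-r'|^{d-1}p(r,r')\,p(r',r),
\]
both zero on the diagonal. Thus $p(x,r)\,dr$ is the solid angle under which $dr$
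is seen from $x$. The substitutions $e=(x-r)/|x-r|$ and $y=x-se$ give, for
$x\in\overline\Omega$ and Borel $\varphi\ge0$,
\begin{align}
\int_{\{e:\tau(x,e)>0\}}\varphi(x^-(x,e))\,de&=\int_{\dO}p(x,r)\varphi(r)\,dr,\label{solid}\\
\int_{S^{d-1}}\int_0^{\tau(x,e)}\varphi(x-se)\,ds\,de&=
\int_{\{y\in\Omega:x\leftrightarrow y\}}|x-y|^{1-d}\varphi(y)\,dy .\label{polar}
\end{align}
For a boundary point $r$, inserting the weight $e\circ n(r)$ turns these into
\begin{align}
\int_{S^{d-1}}(e\circ n(r))_+\,\varphi(r^-(r,e))\,de&=\int_{\dO}k(r,r')\varphi(r')\,dr',\label{solidb}\\
\int_{S^{d-1}}(e\circ n(r))_+\int_0^{\tau(r,e)}\varphi(r-se)\,ds\,de&=
\int_\Omega p(y,r)\varphi(y)\,dy .\label{polarb}
\end{align}
We record three properties of the kernels.
\begin{itemize}
\item[(a)] We have $p(x,r)\le|x-r|^{1-d}$ and, by (\ref{solid}),
$\int_{\dO}p(x,r)\,dr\le|S^{d-1}|$.
\item[(b)] The kernel $k$ is symmetric and bounded. Indeed,
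$|n(r)\circ(r-r')|\le C|r-r'|^2$ on a compact $C^2$ boundary, so
$k(r,r')\le C|r-r'|^{3-d}$.
\item[(c)] For every $r$ there is $r'$ with $k(r,r')>0$, by (\ref{solidb}) with
$\varphi=1$. Near any such pair, $k$ has a positive lower bound. This is because
$k(r,r')>0$ says that the open segment lies in $\Omega$ and meets $\dO$
transversally at both ends, which persists when the ends are moved slightly in
$\dO$.
\end{itemize}

\begin{lemma}\label{upper}
We have $\rho\in L^\infty(\Omega)$ and $J\in L^\infty(\dO)$.
\end{lemma}

\begin{proof}
By (\ref{two}) and Lemma \ref{qrho}, with $e:=v/|v|$,
\begin{equation}\label{up}
g(x,v)\le CJ(x^-(x,e))+C\int_0^{\tau(x,e)}\rho(x-se)\,ds
\end{equation}
a.e.\ on $\Omega\times V$ and a.e.\ on $\Gamma_+$. We integrate over $v$, at the
boundary with the weight $(v\circ n(r))_+$. By (\ref{solid})--(\ref{polarb}), (b),
and $J\in L^1(\dO)$, we obtain a.e.
\begin{align}
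\rho(x)&\le C\int_{\dO}p(x,r)J(r)\,dr+C\int_\Omega|x-y|^{1-d}\rho(y)\,dy,\label{rho}\\
J(r)&\le C+C\int_\Omega p(y,r)\rho(y)\,dy .\label{J}
\end{align}
Every $r$ has distance at least $|x-y|/2$ from $x$ or from $y$. So (a) implies
\[
\int_{\dO}p(x,r)p(y,r)\,dr\le\Big(\frac{|x-y|}2\Big)^{1-d}\int_{\dO}
\big(p(x,r)+p(y,r)\big)\,dr\le C|x-y|^{1-d}.
\]
Substituting (\ref{J}) into (\ref{rho}) and using $\|\rho\|_1=1$, we get for
$0<\varepsilon<1$
\[
\rho(x)\le C+C\int_\Omega|x-y|^{1-d}\rho(y)\,dy\le C\varepsilon^{1-d}+K\rho(x),
\]
where $K$ has the kernel $C|x-y|^{1-d}\chi_{\{|x-y|<\varepsilon\}}$. Both $K1$ and
$\|K\|_{L^1\to L^1}$ are at most $C\varepsilon$. For small $\varepsilon$, Lemma
\ref{trunc} shows that $\rho$ is bounded. Then $J$ is bounded by (\ref{J}) and (a).
\end{proof}

\begin{lemma}\label{lower}
If $\Omega$ is connected, then $J\ge c$ a.e.\ on $\dO$.
\end{lemma}

\begin{proof}
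{\it Step 1 } Let $A\subset\dO$ be the support of the measure $J\,dr$. It is
compact, and it is non-empty by Lemma \ref{char}. From (\ref{flux}), (\ref{two}),
and (\ref{solidb}) we have $J(r)\ge c\int_{\dO}k(r,r')J(r')\,dr'$ a.e. Together
with (c) this shows:
\begin{itemize}
\item[($*$)] If $r'\in A$ and $k(r,r')>0$, then $J$ has a positive lower bound
a.e.\ on some neighborhood of $r$. In particular, this neighborhood lies in $A$.
\end{itemize}
Given $r\in A$, choose $r'$ with $k(r,r')>0$. By symmetry and ($*$) we have
$r'\in A$, and then ($*$) applies to $r$ itself. Hence $A$ is open in $\dO$ and,
by compactness, $J\ge c$ a.e.\ on $A$.

\medskip\noindent
{\it Step 2 } Suppose that the compact set $A':=\dO\setminus A$ is non-empty. The
function ${\rm dist}(x,A)-{\rm dist}(x,A')$ is negative near $A$ and positive near
$A'$. As $\Omega$ is connected, it vanishes at some $x\in\Omega$. The open ball
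with center $x$ and radius ${\rm dist}(x,\dO)$ lies in $\Omega$ and is tangent to
$\dO$ at points $r\in A'$ and $r'\in A$. A chord of a ball is transversal to the
sphere at both ends, so $k(r,r')>0$. Now ($*$) gives $r\in A$, a contradiction.
Thus $A=\dO$.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(i)--(iv)} and {\rm(\ref{cut})}; in particular, $B$ may be any Lions
kernel. Let $\lambda>0$ be arbitrary and let $g$ be a probability density
satisfying {\rm(\ref{stat})}. Then $g\in L^\infty(\Omega\times V)$. If $\Omega$ is
connected, then also $1/g\in L^\infty(\Omega\times V)$.
\end{theorem}

\begin{proof}
By (\ref{solid}) and (\ref{polar}), null sets of $\dO$ and of $\Omega$ do not
affect the bounds (\ref{two}) and (\ref{up}) for a.e.\ $(x,v)$. Hence (\ref{up})
and Lemma \ref{upper} give
$g\le C\|J\|_\infty+C\,{\rm diam}(\Omega)\|\rho\|_\infty<\infty$ a.e. For connected
$\Omega$, (\ref{two}) and Lemma \ref{lower} give $g\ge c$ a.e.
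\end{proof}

\begin{remark}
In \cite{Lo17}, $\Omega$ is introduced as an open set and is later called a
domain. Connectedness has to be understood there, since the lower bound fails
without it. To see this, let $M$ be constant and let $\Omega_1$ be one of several
components of $\Omega$. The normalized indicator function $g$ of
$\Omega_1\times V$ satisfies $S(t)g=g$ and $Q(g,g)=0$. It is therefore a stationary
solution which vanishes on the other components.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar83}{\sc L. Arkeryd}, {\it $L^\infty$ estimates for the
space-homogeneous Boltzmann equation}, J. Stat. Phys., 31 (1983), pp. 347--361.

\bibitem{BK79}{\sc H. Brezis and T. Kato}, {\it Remarks on the Schr\"odinger
operator with singular complex potentials}, J. Math. Pures Appl., 58 (1979),
pp. 137--151.

\bibitem{Br14}{\sc M. Briant}, {\it Instantaneous exponential lower bound for
solutions to the Boltzmann equation with Maxwellian diffusion boundary
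conditions}, arXiv:1410.6182.

\bibitem{CPW98}{\sc S. Caprino, M. Pulvirenti, and W. Wagner}, {\it Stationary
particle systems approximating stationary solutions to the Boltzmann equation},
SIAM J. Math. Anal., 29 (1998), pp. 913--934.

\bibitem{Ca57}{\sc T. Carleman}, {\it Probl\`emes math\'ematiques dans la
th\'eorie cin\'etique des gaz}, Almqvist and Wiksell, Uppsala, 1957.

\bibitem{CL10}{\sc W. Chen and C. Li}, {\it Methods on nonlinear elliptic
equations}, American Institute of Mathematical Sciences, Springfield, MO, 2010.

\bibitem{CPSV09}{\sc F. Comets, S. Popov, G. M. Sch\"utz, and M. Vachkovskaia},
{\it Billiards in a general domain with random reflections}, Arch. Ration. Mech.
Anal., 191 (2009), pp. 497--537; arXiv:math/0612799.

\bibitem{Gu88}{\sc T. Gustafsson}, {\it Global $L^p$-properties for the spatially
homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal., 103 (1988), pp. 1--38.

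\bibitem{Li94}{\sc P.-L. Lions}, {\it Compactness in Boltzmann's equation via
Fourier integral operators and applications I}, J. Math. Kyoto Univ., 34 (1994),
pp. 391--427.

\bibitem{Lo17}{\sc J.-U. L\"obus}, {\it Boundedness of the stationary solution to
the Boltzmann equation with spatial smearing, diffusive boundary conditions, and
Lions' collision kernel}, arXiv:1711.04144.

\bibitem{Lo20}{\sc J.-U. L\"obus}, {\it Knudsen type group for time in $\R$ and
related Boltzmann type equations}, arXiv:2003.13799.

\bibitem{LM21}{\sc B. Lods and M. Mokhtar-Kharroubi}, {\it On eventual compactness
of collisionless kinetic semigroups with velocities bounded away from zero},
arXiv:2105.09662.

\bibitem{MV04}{\sc C. Mouhot and C. Villani}, {\it Regularity theory for the
spatially homogeneous Boltzmann equation with cut-off}, Arch. Ration. Mech. Anal.,
173 (2004), pp. 169--212.

\bibitem{Su25}{\sc J.-K. Su}, {\it Quantitative lower bound for solutions to the
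Boltzmann equation in non-convex domains}, arXiv:2505.03396.

\end{thebibliography}

\end{document}
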